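\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\tl}{\tilde\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
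\DeclareMathOperator{\real}{Re}

\title{Regularity and convergence for the Gauduchon equation\\ in degenerating families of Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniform estimates of all orders for the equation of Sz\'ekelyhidi, Tosatti and Weinkove, gradient term included, when a family of compact Hermitian manifolds degenerates to an irreducible variety. The equation has a unique bounded solution on the regular locus of the singular fibre, and the solutions on the smooth fibres converge to it. We apply this to Gauduchon metrics with prescribed Chern--Ricci form along smoothings of log terminal varieties, in particular of conifolds.
\end{abstract}

\noindent\textbf{Keywords.} Gauduchon metrics, $(n-1)$-plurisubharmonic functions, degenerations, a priori estimates

\smallskip
\noindent\textbf{AMS Subject Classifications.} 32W20, 53C55, 35J70

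\section{Introduction and main results}

This article deals with the equation
\begin{equation}\label{main equ}
\Omega^{n-1}=\Phi+P_\alpha(u)>0,\qquad \Omega^n=c\,f\,\alpha^n
\end{equation}
on a Hermitian manifold $(X,\alpha)$ of dimension $n\geq2$, where
$$P_\alpha(u)=\ddb u\wedge\alpha^{n-2}+\real\left(i\de u\wedge\db\alpha^{n-2}\right).$$
The positive $(n-1,n-1)$-form $\Phi$ and the function $f>0$ are given. The unknowns are the function $u$ and the constant $c>0$. We have $P_\alpha(u)=\de\gamma+\ov{\de\gamma}$ with $\gamma=\frac i2\db u\wedge\alpha^{n-2}$. Hence, when $\de\db\Phi=0$, the Hermitian metric $\Omega$ is a Gauduchon metric with prescribed volume form and prescribed Aeppli class.

Equation \eqref{main equ} was introduced in \cite{Pop15,TW19}. Without the gradient term it is the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions, solved on compact manifolds in \cite{TW17,TW19}. The full equation was solved in \cite{STW17}, which proved the conjecture of Gauduchon \cite{Gau84}.

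For the complex Monge-Amp\`ere equation there is also a theory on singular varieties \cite{EGZ09,GL23} and in degenerating families \cite{RZ11,DGG23,Pan23}. A similar theory for \eqref{main equ} is desirable because the smoothing of a conifold is in general not K\"ahler. The first step was taken in \cite{Pan22}, where the conformal Gauduchon factors are bounded uniformly along a smoothing.

The singular problem for \eqref{main equ} was then raised in \cite{CG25}. That work proves a uniform $L^\infty$ estimate for the equation without its gradient term, when the central fibre has isolated singularities. It obtains higher order estimates only for families of smooth K\"ahler manifolds, and it points out that the blow-up proof of the gradient estimate is an obstacle near singularities. On a fixed manifold, $L^\infty$ estimates with gradient terms are proved in \cite{GP24}. A weighted bound for the Hessian in terms of the gradient, for Hessian type equations without gradient term, appears in \cite{FLZZ26}.

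Our purpose is to treat the full equation, with estimates of all orders and with no restriction on the singularities of the (reduced, irreducible) central fibre. The main difficulty is the second order estimate. It needs a weight whose logarithm has an unbounded gradient, and the gradient term of \eqref{main equ} then produces errors that cannot be absorbed as in \cite{STW17}. We shall see that the worst of these errors cancel exactly, provided that the maximum principle is applied to the principal part of the linearized operator and not to the whole of it.

The results are stated in Section \ref{sect main}, and the main theorem is proved in Section \ref{sect proof}. Section \ref{sect appli} contains the geometric applications. In Section \ref{sect lower} we show that our integrability exponent cannot be lowered.

\subsection{General notations}

\begin{itemize}
\item $\X$ is a reduced irreducible complex space of dimension $n+1$, and $\pi:\X\to\mathbb D$ is a proper surjective holomorphic map with connected fibres $X_t$. We assume that $\pi$ is smooth over $\mathbb D\setminus\{0\}$ and that $X_0$ is reduced and irreducible, with singular set $Z\neq\emptyset$. We put $X_t^\circ=X_t\setminus Z$, so that $X_t^\circ=X_t$ for $t\neq0$. The disc will be shrunk finitely many times without mention.

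\item $\omega$ is a Hermitian metric on $\X$, that is, locally the restriction of a Hermitian metric of $\C^m$ under an embedding. We keep the same letter for its restrictions to the fibres. The symbols $\Vol$ and $L^q$ refer to $\omega^n$ on $X_t^\circ$.

\item A family of smooth tensors on the $X_t^\circ$ \emph{converges} if, as $t\to0$, it converges in $C^\infty$ on compact subsets of $X_0^\circ$, in smooth local trivializations of $\pi$. It is \emph{tame} if it converges and if each of its covariant derivatives of order $k\geq0$, for $\omega$, is bounded by $C_k\,\mathrm{dist}(\cdot,Z)^{-N_k}$ uniformly in $t$. We usually drop the index $t$.

\item $\nabla$, $T$ and $R$ are the Chern connection of $\alpha$, its torsion and its curvature:
$$T^p_{ik}=\Gamma^p_{ik}-\Gamma^p_{ki},\qquad R_{k\bar li}{}^p=-\de_{\bar l}\Gamma^p_{ki}.$$
Norms and components refer to $\alpha$-unitary frames, and $\Delta u=\sum_j u_{j\bar j}$.

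\item $C$ and $N$ are positive constants, independent of $t$, that may vary between occurrences. The constants implicit in $O(\cdot)$ are of the same kind.
\end{itemize}

\subsection{Main results}\label{sect main}

We consider families $\alpha,\Phi,f$ on the fibres $X_t^\circ$ with the following properties:
\begin{enumerate}[(a)]
\item\label{a} \textbf{Torsion:} $\alpha$ is a tame Hermitian metric with $\alpha\geq\omega/2$ and $|d\alpha|\leq C$.

\item\label{b} \textbf{Curvature:} there is a function $\Psi$, with $e^{\Psi}$ and $e^{-\Psi}$ tame, such that for all unit $(1,0)$-vectors $\xi,e$,
$$R(\xi,\bar\xi,e,\bar e)+\Psi_{\xi\bar\xi}\geq-C.$$

\item\label{c} \textbf{Reference form:} $\Phi$ is tame and $C^{-1}\alpha^{n-1}\leq\Phi\leq C\alpha^{n-1}$.

\item\label{d} \textbf{Density:} $f>0$, and $f$ and $1/f$ are tame.

\item\label{e} \textbf{Integrability:} $\|(1+f^{n-1})\,\alpha^n/\omega^n\|_{L^q}\leq C$ for some $q>1$.
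\end{enumerate}
We will see that \ref{a} and \ref{b} always hold for $\alpha=\omega$.

\begin{theorem}\label{main thm}
Assume \ref{a}--\ref{e}. For every small $t$, including $t=0$, equation \eqref{main equ} has a unique solution $(u_t,c_t)$ with $u_t\in C^\infty(X_t^\circ)$ bounded and $\sup u_t=0$. Moreover:
\begin{enumerate}[(i)]
\item $|u_t|+|\log c_t|\leq C$ and $|\de u_t|+|\ddb u_t|\leq C\,\mathrm{dist}(\cdot,Z)^{-N}$.
\item $c_t\to c_0$, and $u_t$ and $\Omega_t$ converge to $u_0$ and $\Omega_0$.
\item $\Omega_0^{n-1}$ has finite mass, and $\Omega_0^{n-1}=\Phi+\de\gamma+\ov{\de\gamma}$ as currents on $X_0$, where $\gamma=\frac i2\db u_0\wedge\alpha^{n-2}$.
\end{enumerate}
\end{theorem}

For the ambient metric, which is the setting of \cite{CG25}, this reads as follows.

\begin{corollary}\label{cor ambient}
Let $\alpha=\omega$. The conclusions of Theorem \ref{main thm} hold as soon as \ref{c} and \ref{d} hold and
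\begin{equation}\label{cond p}
\|f\|_{L^p}\leq C\quad\text{for some } p>n-1.
\end{equation}
\end{corollary}

Suppose now that $X_0$ is normal with log terminal singularities and that $rK_\X$ is Cartier for some $r\geq1$. A smooth metric $h$ on $K_\X$ defines the adapted volume forms
$$\nu_t=|s|_h^{-2/r}\big(i^{rn^2}s_t\wedge\ov{s_t}\big)^{1/r},$$
where $s$ is a local generator of $rK_\X$ and $s_t=s/(d\pi)^r$ on $X_t^\circ$. Let $\rho_t$ be the bounded positive function on $X_t^\circ$ such that $\de\db(\rho_t\omega^{n-1})=0$ and $\int\rho_t\omega^n=1$; see \cite[Theorems A and B]{Pan22}.

\begin{corollary}\label{cor klt}
In this situation there are Gauduchon metrics $\Omega_t$ on $X_t^\circ$ and constants $c_t>0$ such that
$$\Omega_t^n=c_t\nu_t,\qquad [\Omega_t^{n-1}]=[\rho_t\omega^{n-1}]\ \text{ in Aeppli cohomology},$$
$c_t\to c_0$, and $\Omega_t$ converges to $\Omega_0$. For $t=0$ the classes are those of $\de\db$-closed currents on $X_0$. If $h$ is flat, all these metrics are Chern--Ricci flat.
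\end{corollary}

This is an analogue, for Gauduchon metrics, of the smooth convergence of Ricci-flat K\"ahler metrics along smoothings \cite{RZ11}. The limit $\Omega_0$ also answers \cite[Problem CYG]{CG25} for these varieties and these classes.

\begin{remark}
The density $\nu_t/\omega^n$ satisfies \eqref{cond p} for ordinary double points, but not for all canonical singularities, and then a bounded solution with $\alpha=\omega$ may not exist (Section \ref{sect lower}). This is why Theorem \ref{main thm} allows other metrics $\alpha$.
\end{remark}

\begin{remark}
The convergence takes place on compact subsets of $X_0^\circ$. We make no claim about Gromov--Hausdorff limits, nor about the exact behaviour of $\Omega_0$ at $Z$.
\end{remark}

\section{Proof of the main theorem}\label{sect proof}

To a real $(n-1,n-1)$-form $\Theta$ we associate the Hermitian tensor $W(\Theta)$ defined on $(1,0)$-forms $\xi$ by
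$$n(n-1)\,\Theta\wedge i\xi\wedge\bar\xi=\sum_{j,k} W(\Theta)_{j\bar k}\,\bar\xi_j\xi_k\;\alpha^n.$$
Put $\chi=W(\Phi)$, $H=(u_{j\bar k})$ and $W=W(\Omega^{n-1})$. Then \eqref{main equ} becomes
\begin{equation}\label{equ W}
W=(\Delta u)I-H+Y>0,\qquad \det W=(n-1)^n(cf)^{n-1}=:e^g,
\end{equation}
where
\begin{equation}\label{def Y}
Y_{j\bar k}=\chi_{j\bar k}+\sum_a\big(S_{akj}u_a+\ov{S_{ajk}}\,u_{\bar a}\big),\qquad S_{akj}=-S_{kaj}.
\end{equation}
The tensor $S$ is linear in $\db\alpha$. It is skew-symmetric because $\de u\wedge\db\alpha^{n-2}\wedge\xi\wedge\bar\xi$ is skew-symmetric in $(\de u,\xi)$. Its covariant derivatives have the same symmetry. By \ref{a} and \ref{c}, we have $|S|+|T|+|\chi|\leq C$, and $\chi\geq C_0^{-1}I$ for some $C_0$.

\subsection{Preliminaries}\label{sect prelim}

\paragraph{Geometric configuration.}
By Hironaka's theorem there is a composition of blow-ups $\widetilde\X\to\X$, with centres over $Z$, such that $\widetilde\X$ is smooth, the preimage of $Z$ is a divisor $E_1\cup\dots\cup E_k$, and the central fibre has simple normal crossings. Some effective divisor $D$ with support $\bigcup E_a$ has $-D$ relatively ample. So, for a suitable metric on $\mathcal O(D)$ with canonical section $s_D$, the function $\psi=\log|s_D|^2$ satisfies $\psi\leq-1$, and
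\begin{equation}\label{def theta}
\theta=C_1\omega+\ddb\psi
\end{equation}
extends to a Hermitian metric on $\widetilde\X$. In particular $\ddb\psi\geq-C\alpha$ on the fibres.

Let $\varrho=e^\psi$. By the \L ojasiewicz inequality, $\varrho$ and $\mathrm{dist}(\cdot,Z)$ are each bounded by a constant times a positive power of the other. Likewise $C^{-1}\varrho^N\theta\leq\omega\leq C\theta$ and $|d\pi|_\theta\geq C^{-1}\varrho^N$. The implicit function theorem therefore gives, around each point of $X_t^\circ$, a holomorphic chart of radius $C^{-1}\varrho^N$ in which the derivatives of $\omega$ and $\omega^{-1}$ are bounded by negative powers of $\varrho$.

Finally, $\Vol(X_t)\to\Vol(X_0)$ (see \cite[Section 1]{Pan22}), whence
\begin{equation}\label{small vol}
\lim_{\delta\to0}\ \sup_t\ \Vol\big(X_t^\circ\cap\{\varrho<\delta\}\big)=0.
\end{equation}

\paragraph{The linearized operator.}
Let $u$ be a solution. At a given point, choose a unitary frame in which $W$ is diagonal, with eigenvalues $\mu_1\leq\dots\leq\mu_n$. Set
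$$m_j=\frac1{\mu_j},\qquad \F=\sum_jm_j,\qquad F_i=\sum_{j\neq i}m_j,\qquad b_a=\sum_jm_jS_{ajj}.$$
The linearization $L$ of $\log\det W$ and its principal part $\LL$ are
$$Lv=\LL v+2\real\sum_ab_av_a,\qquad \LL v=\sum_iF_iv_{i\bar i}.$$
We write $\|\de v\|^2=\sum_i F_i|v_i|^2$. Observe that
\begin{equation}\label{prop F}
F_1\leq F_i,\qquad \F/n\leq m_1\leq F_i\leq m_1+F_1\quad(i\geq2),\qquad |b_a|\leq CF_a.
\end{equation}
The last inequality holds because $S_{aaa}=0$. Since $F_i\geq m_{i+1}$ (indices modulo $n$), we also have
\begin{equation}\label{det maj}
\prod_iF_i\geq(\det W)^{-1}.
\end{equation}
This is the linearized form of the comparison between the $(n-1)$-Monge-Amp\`ere operator and the determinant \cite{AO22}. Next,
\begin{equation}\label{Lu}
L(-u)=\sum_jm_j\chi_{j\bar j}-n\geq C_0^{-1}\F-n.
\end{equation}
By \eqref{prop F}, $|\sum b_az_a|\leq C\sqrt\F\,\|\de z\|$ for any function $z$. So, for all $B\geq C$,
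\begin{equation}\label{Lexp}
\LL e^{Bz}\geq Be^{Bz}\Big(Lz-\frac{\F}{4C_0}+\|\de z\|^2\Big).
\end{equation}

\paragraph{A maximum principle on the fibres.}
The next lemma is a version, uniform in $t$, of the complex Alexandrov--Bakelman--Pucci estimate for operators dominating the determinant; see \cite{ADO,AO22}, and \cite{GP24} for the comparison with an auxiliary Monge-Amp\`ere equation. Fix $q'\in(1,q)$.

\begin{lemma}\label{lem ABP}
There is a constant $C_2$ with the following property. Let $v\in C^2(X_t^\circ)$ with $\sup v=1$, let $G>0$ be continuous, and let $(F^{j\bar k})>0$ with $\det F\geq1$. If
$$\sum_{j,k} F^{j\bar k}v_{j\bar k}\geq C_2\tr F-G\quad\text{on }\{v>1/2\},$$
then $\|G^n\alpha^n/\omega^n\|_{L^{q'}(\{v>1/2\})}\geq C^{-1}$.
\end{lemma}

\begin{proof}
Take $x_0$ with $v(x_0)>0.95$, and $\varepsilon\in(0,1)$ with $\varepsilon\psi(x_0)>-0.05$. Embed a neighbourhood of $x_0$ in a ball $\{|z|\leq r_0\}\subset\C^m$ centred at $x_0$. The radius and the comparison between $\omega$ and the Euclidean metric can be taken uniform. Let
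$$v_1=v+\varepsilon\psi-|z|^2/r_0^2,\qquad K=\{v_1\geq0.7\}.$$
The set $K$ is compact in $X_t^\circ\cap\{|z|<r_0\}$ and lies in $\{v>1/2\}$. Let $\Theta=G^n\alpha^n/\omega^n$ and $\delta=\|\Theta\|_{L^{q'}(K)}>0$.

For each coordinate projection $\mathrm{pr}_I:\C^m\to\C^n$, let $\Theta_I(y)$ be the maximum of $\Theta$ on $K\cap\mathrm{pr}_I^{-1}(y)$, or $0$ if this set is empty. This function is upper semicontinuous, and its $L^{q'}$ norm is at most $C\delta$ by the area formula. So it has a smooth positive majorant $\widetilde\Theta_I$ on the closed ball of radius $r_0$ of $\C^n$ with norm at most $C\delta$. By \cite{CKNS85}, there is a smooth plurisubharmonic $\varphi_I$ on this ball, with zero boundary values, whose Monge-Amp\`ere density is $\widetilde\Theta_I/\delta$. By \cite{Kol98}, $-C\leq\varphi_I\leq0$.

On $X_t^\circ$, the form $\omega^n$ is comparable to the sum of the pull-backs of the Lebesgue measure by the maps $\mathrm{pr}_I$. Hence a fixed small multiple $\varphi$ of $\sum_I\varphi_I\circ\mathrm{pr}_I$ is plurisubharmonic and satisfies
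$$-0.1\leq\varphi\leq0,\qquad (\ddb\varphi)^n\geq(C\delta)^{-1}G^n\alpha^n\ \text{ on }K.$$
The function $v_1+\varphi$ attains its maximum at an interior point of $K$. There, the arithmetic-geometric mean inequality gives
$$0\geq(C_2-C)\tr F-G+n(C\delta)^{-1/n}G.$$
If $C_2\geq C$, this bounds $\delta$ from below.
\end{proof}

\begin{lemma}\label{lem level}
Let $(u,c)$ be a smooth solution of \eqref{equ W} on $X_t^\circ$, and let $z$ be a bounded smooth function with $Lz\geq C_0^{-1}\F-n$. Then
$$c^{n-1}\Vol(\{z>\sup z-1\})^{1/q'-1/q}\geq C^{-1}.$$
\end{lemma}

\begin{proof}
Let $v=e^{B(z-\sup z)}$. For a fixed large $B$, inequality \eqref{Lexp} gives $\LL v\geq C_2\sum_iF_i-Bn$ on $\{v>1/2\}$, and this set lies in $\{z>\sup z-1\}$. By \eqref{det maj}, Lemma \ref{lem ABP} applies to the coefficients of $e^{g/n}\LL$ with $G=Bne^{g/n}$. We conclude by H\"older's inequality and \ref{e}.
\end{proof}

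\paragraph{Solvability on the smooth fibres.}
For $t\neq0$, equation \eqref{main equ} has a smooth solution. This is \cite[Theorem 1.4]{STW17} when $\alpha$ is Gauduchon. The a priori estimates of all orders in \cite[Theorem 2.2]{STW17} hold for any Hermitian $\alpha$, and the continuity method applies unchanged. Indeed, deform the right-hand side of \eqref{equ W} to $\det\chi$, for which $u=0$ is a solution. The constant $c$ is controlled by evaluating the equation at the extrema of $u$. The map $(v,a)\mapsto Lv-a$ has index one, and its kernel is $\R\times\{0\}$ by the maximum principle, so it is onto.

\paragraph{A Liouville theorem.}
We will use the following case of \cite[Theorem 20]{Sze18}; see also \cite[Theorem 5.2]{TW17}.

\begin{theorem}\label{thm Liouville}
A bounded Lipschitz function $v$ on $\C^n$ that solves $\lambda_{\min}\big((\Delta v)I-(v_{j\bar k})\big)=0$ in the viscosity sense is constant.
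\end{theorem}

\subsection{The uniform estimate}

\begin{proposition}\label{prop C0}
Let $t\neq0$ and $\sup u=0$. Then $|u|+|\log c|\leq C$. Moreover, for each $\varepsilon>0$, the volume of $\{u>-\varepsilon\}$ has a positive lower bound independent of $t$.
\end{proposition}

\begin{proof}
Since $\tr W>0$,
\begin{equation}\label{subharm}
\Delta u\geq-C-C|\de u|.
\end{equation}
Thus $\Delta e^{Bu}\geq-CB$ for $B\geq1$. Lemma \ref{lem ABP}, with $F=I$ and $G$ constant, and assumption \ref{e} bound the volume of $\{e^{Bu}>1/2\}$ from below. This proves the last assertion.

By \eqref{small vol}, the set $\{u>-1\}$ meets a fixed compact subset of $\X\setminus Z$. We apply the weak Harnack inequality \cite[Theorem 8.18]{GT} to $-u\geq0$, using \eqref{subharm} and the connectedness of $X_0^\circ$. It gives, for each $\delta>0$,
\begin{equation}\label{L1}
\int_{X_t\cap\{\varrho\geq\delta\}}|u|\,\omega^n\leq C(\delta).
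\end{equation}
Now integrate $\tr W\geq ne^{g/n}$ against a fixed cut-off function supported away from $Z$. After integrating by parts, \eqref{L1} gives $c\leq C$.

By \eqref{Lu}, Lemma \ref{lem level} applies to $z=-u$. It shows that $c\geq C^{-1}$ and that $\Vol(\{u<\inf u+1\})\geq C^{-1}$. By \eqref{small vol}, half of this volume lies in $\{\varrho\geq\delta\}$ for a fixed $\delta$. Then \eqref{L1} gives $\inf u\geq-C$.
\end{proof}

\subsection{The weighted second order estimate}

Let $\ell=\Psi+9N\psi-C'$, $w=e^\ell$ and $\Lambda=C''\varrho^{-N}$. We choose first $N$, then $C''$, then $C'$ large, so that the following properties hold.
\begin{itemize}
\item $\Lambda\geq1$ bounds $|R|$, $|\de\ell|$, $e^g$, and the first two covariant derivatives of $S$, $\chi$ and $g$.
\item Each $x\in X_t$ is the centre of a chart $\{|z|<1/\Lambda(x)\}$ in which $|\alpha_{j\bar k}-\delta_{jk}|\leq\Lambda(x)|z|/(2n)$, and on which $\Lambda$ and $w$ vary by a bounded factor.
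\item For all unit vectors $\xi,e$,
\begin{equation}\label{weight}
R(\xi,\bar\xi,e,\bar e)+\ell_{\xi\bar\xi}\geq-C,\qquad w\Lambda^8\leq1.
\end{equation}
\end{itemize}
The next estimate is a weighted form of those in \cite{HMW10,STW17}. It is essential that the same weight appears on both sides.

\begin{proposition}\label{prop C2}
For $t\neq0$, we have $w|H|\leq CK$, where $K=1+\sup_{X_t}w|\de u|^2$.
\end{proposition}

\begin{proof}
\begin{enumerate}[1),wide]
\item \textbf{The test function.}

Let $A=H-Y=(\Delta u)I-W$. Its eigenvalues are $a_i=\Delta u-\mu_i$, and the largest is $\lambda=a_1$. From $0<\mu_1\leq\frac1n\tr W$ we get $\Delta u\leq n\lambda+C(1+|\de u|)$, and then
$$|H|\leq C(\lambda_++1+|\de u|).$$
So it suffices to bound $\eta\lambda$ from above, where $\eta=w/K$. Put $\Gamma=\eta|\de u|^2\in[0,1]$, and let $x_0$ be a maximum point, on $\{\lambda>0\}$, of
$$\log\lambda+\ell+\kappa\Gamma+e^{-Bu}.$$
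We assume that $\eta\lambda\geq M$ at $x_0$. We shall reach a contradiction by choosing $\kappa\in(0,1)$ small, then $B$ large, then $M$ large. Until the end of Step 6, the constants $C$ do not depend on $\kappa,B,M$.

All computations are made at $x_0$, in the frame of Section \ref{sect prelim}. There
\begin{equation}\label{sizes}
|\de u|\leq\eta^{-1/2},\qquad\Lambda^4\leq\eta^{-1/2},\qquad\lambda\geq M/\eta.
\end{equation}
For $M$ large, it follows that $|H|\leq C\lambda$ and $H_{1\bar1}\geq\lambda/2$. Since $\Delta u>\lambda$, we also have $\mu_n\geq\lambda/(2n)$. As $\mu_1^{n-1}\mu_n\leq\Lambda$, we obtain $\F\geq(M/2n)^{1/(n-1)}$. We may thus assume $\F\geq\max(1,4nC_0)$. Then \eqref{Lu}, \eqref{Lexp} and $u\leq0$ give
\begin{equation}\label{good}
\LL e^{-Bu}\geq B\Big(\frac{\F}{2C_0}+\|\de u\|^2\Big).
\end{equation}

\item \textbf{Bookkeeping.}

Set $V_{ki}=\nabla_iu_k+\ell_iu_k$ and
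$$Q=\eta\sum_{i,k}F_i\big(|V_{ki}|^2+|H_{k\bar i}|^2\big),\qquad D_i=\Lambda\eta^{-1/2}+\sum_k\big(|V_{ki}|+|H_{k\bar i}|\big).$$
Every second covariant derivative of $u$ having $i$ or $\bar i$ among its indices is $O(D_i)$. Hence $\nabla_iY=O(D_i)$. Moreover,
\begin{equation}\label{sum D}
\sum_iF_iD_i^2\leq\frac C\eta\,(Q+\Lambda^2\F).
\end{equation}
Our errors will be measured by $\E=\lambda\F+\Lambda\sum_iF_iD_i$. By \eqref{sizes}, \eqref{sum D} and the Cauchy--Schwarz inequality,
\begin{equation}\label{error}
\E/\lambda\leq C\F+CQ/M.
\end{equation}

We use the standard commutation formulas, with summation over $p$ and $r$:
\begin{gather}
\nabla_kH_{i\bar j}=\nabla_iH_{k\bar j}+T^p_{ik}H_{p\bar j},\qquad
\nabla_{\bar i}\nabla_iu_k=\nabla_iH_{k\bar i}+R_{i\bar ik\bar p}u_p,\label{com3}\\
\nabla_{\bar i}\nabla_iH_{1\bar1}=\nabla_{\bar1}\nabla_1H_{i\bar i}+R_{i\bar i1\bar p}H_{p\bar1}-R_{1\bar1i\bar p}H_{p\bar i}
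-2\real\big(\ov{T^p_{i1}}\nabla_iH_{1\bar p}\big)-T^p_{i1}\ov{T^r_{i1}}H_{p\bar r}.\label{com4}
\end{gather}
They are quickly checked in coordinates in which the Christoffel symbols are skew-symmetric at $x_0$.

By skew-symmetry, $\sum_jm_j(|\nabla S_{ajj}|+|\nabla^2S_{ajj}|)\leq C\Lambda F_a$. Differentiating $\log\det W=g$ once therefore gives
\begin{equation}\label{diff1}
\sum_iF_i\nabla_kH_{i\bar i}=-\sum_a\big(b_a\nabla_ku_a+\bar b_aH_{k\bar a}\big)+O\big(\Lambda\F+\Lambda\sqrt\F\,\|\de u\|\big)=O(\E).
\end{equation}

\item \textbf{Estimate of $\LL\Gamma$.}

We have $\Gamma_i=\eta\sum_k(V_{ki}u_{\bar k}+u_kH_{i\bar k})$, so that
\begin{equation}\label{dGamma}
\|\de\Gamma\|^2\leq2Q.
\end{equation}
Differentiating again and using \eqref{com3}, we find
\begin{multline*}
\eta^{-1}\Gamma_{i\bar i}=\sum_k\big(|V_{ki}|^2+|H_{k\bar i}|^2\big)+2\real\sum_k\big(\nabla_iH_{k\bar i}+\ell_iH_{k\bar i}\big)u_{\bar k}\\
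+\sum_{k,p}R_{i\bar ik\bar p}u_{\bar k}u_p+\ell_{i\bar i}|\de u|^2.
\end{multline*}
The second line is at least $-C|\de u|^2$ by \eqref{weight}. We replace $\nabla_iH_{k\bar i}$ by $\nabla_kH_{i\bar i}$ using \eqref{com3}, and we apply \eqref{diff1} with $\nabla_ku_a=V_{ka}-\ell_au_k+O(|\de u|)$. By \eqref{sizes}, this gives
\begin{equation}\label{LGamma0}
\LL\Gamma\geq Q+2\eta\real\sum_i\ell_iP_i-C\big(\sqrt{\F Q}+\F+\sqrt\F\,\|\de u\|\big),
\end{equation}
where
$$P_i=F_i\sum_kH_{k\bar i}u_{\bar k}+b_i|\de u|^2.$$
Now insert $H=A+Y$ and \eqref{def Y}. Since $\sum_{a,k}S_{aki}u_au_k=0$, we get
$$P_i=F_ia_iu_{\bar i}+O(\F|\de u|)+P_i',\qquad P'_i=F_i\sum_{a,k}S_{aik}u_au_{\bar k}+b_i|\de u|^2.$$
Clearly $P_1'=O(F_1|\de u|^2)$. Write $\de'u=(u_2,\dots,u_n)$. For $i\geq2$, \eqref{prop F} gives
$$P_i'=m_1(S_{1i1}+S_{i11})|u_1|^2+O\big(m_1|\de u||\de'u|+F_1|\de u|^2\big).$$
The first term vanishes. This is the first cancellation. Hence $|P_i'|\leq C\sqrt\F\,\|\de u\|\,|\de u|$ for all $i$. As $a_i=H_{i\bar i}+O(\eta^{-1/2})$, we obtain
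$$\eta\Big|\sum_i\ell_iP_i\Big|\leq C\Lambda\eta^{1/2}\Big(\|\de u\|\big(\sqrt Q+\sqrt\F\big)+\F\Big).$$
Since $\Lambda\eta^{1/2}\leq1$, inequality \eqref{LGamma0} yields
\begin{equation}\label{LGamma}
\LL\Gamma\geq Q/2-C\F-C\|\de u\|^2.
\end{equation}

\item \textbf{Computation for the largest eigenvalue.}

Choose a smooth $(1,0)$-vector field $v$ near $x_0$ such that, at $x_0$,
$$v=e_1,\qquad\nabla_iv=\sum_{p\geq2}T^p_{i1}e_p,\qquad\nabla_{\bar i}v=0.$$
The smooth function $\tl=A(v,\bar v)/|v|^2$ touches $\lambda$ from below at $x_0$. So $x_0$ is still a local maximum of the test function with $\tl$ in place of $\lambda$. As $e_1$ is an eigenvector of $A$, we have $\tl_i=\nabla_iA_{1\bar1}$ and
$$\tl_{i\bar i}=\nabla_{\bar i}\nabla_iA_{1\bar1}+2\real\sum_{p\geq2}\ov{T^p_{i1}}\nabla_iA_{1\bar p}+O(\lambda).$$
We substitute \eqref{com4}. The third order torsion terms with $p\geq2$ cancel up to $O(D_i)$, and so
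\begin{equation}\label{lambda ii}
\tl_{i\bar i}=\nabla_{\bar1}\nabla_1H_{i\bar i}+\lambda R_{i\bar i1\bar1}-2\real\big(\ov{T^1_{i1}}\,\tl_i\big)-\nabla_{\bar i}\nabla_iY_{1\bar1}+O(\lambda+\Lambda D_i).
\end{equation}
By \eqref{com3}, $\nabla_{\bar i}\nabla_iY_{1\bar1}=2\real\sum_aS_{a11}\nabla_aH_{i\bar i}+O(\Lambda D_i)$. Thus \eqref{diff1} shows that
$$\sum_iF_i\nabla_{\bar i}\nabla_iY_{1\bar1}=O(\E).$$
Differentiating the equation twice gives
$$\sum_iF_i\nabla_{\bar1}\nabla_1H_{i\bar i}=\G+g_{1\bar1}-\sum_jm_j\nabla_{\bar1}\nabla_1Y_{j\bar j},\qquad\G=\sum_{j,k}m_jm_k|\nabla_1W_{j\bar k}|^2.$$
By \eqref{com3}, both $\nabla_{\bar1}\nabla_1u_a$ and the conjugate of $\nabla_{\bar1}\nabla_1u_{\bar a}$ equal $\tl_a+O(\lambda+D_a)$. Together with the bound on the derivatives of $S_{ajj}$ from Step 2, this gives
$$\sum_jm_j\nabla_{\bar1}\nabla_1Y_{j\bar j}=2\real\sum_ab_a\tl_a+O(\E).$$
Inserting these identities in \eqref{lambda ii}, we obtain
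\begin{equation}\label{Llambda}
\LL\tl=\G+\lambda\sum_iF_iR_{i\bar i1\bar1}-2\real\sum_i\big(F_i\ov{T^1_{i1}}+b_i\big)\tl_i+O(\E).
\end{equation}

\item \textbf{The third order terms.}

Set $y_i=\tl_i/\lambda$, $y'=(y_2,\dots,y_n)$, and
$$\tau_i=T^1_{i1}+\ov{S_{i11}},\qquad D'=\sum_{a\geq2}D_a.$$
The coefficient $F_i\ov{T^1_{i1}}+b_i$ is $O(F_1)$ for $i=1$, and equals $m_1\bar\tau_i+O(F_1)$ for $i\geq2$. Also $\sum F_i|y_i|^2\leq m_1|y'|^2+F_1|y|^2$. Hence \eqref{Llambda}, \eqref{weight} and \eqref{error} give
\begin{equation}\label{Llog0}
\LL(\log\tl+\ell)\geq\frac{\G}{\lambda}-m_1\sum_{i\geq2}|y_i+\tau_i|^2-CF_1|y|^2-C\F-\frac{CQ}{M}.
\end{equation}
The same combination $y_i+\tau_i$ occurs in $\G$. This is the second cancellation. Indeed, for $i\geq2$, formula \eqref{com3} gives
$$\nabla_1H_{i\bar1}=\tl_i+T^1_{i1}\lambda+O(D').$$
Moreover, since $S_{11i}=0$ and $S_{1i1}=-S_{i11}$,
$$\nabla_1Y_{i\bar1}=\sum_a\big(S_{a1i}\nabla_1u_a+\ov{S_{ai1}}H_{1\bar a}\big)+O(D')=-\ov{S_{i11}}\,\lambda+O(D').$$
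Therefore
$$-\nabla_1W_{i\bar1}=\lambda(y_i+\tau_i)+O(D'),\qquad \mu_i=\lambda+\sum_{k\neq1,i}a_k+\tr Y=\lambda+O(D').$$
With $\delta=CD'/\lambda$, it follows that
$$\frac\G\lambda\geq\frac{m_1}{1+\delta}\sum_{i\geq2}|y_i+\tau_i+r_i|^2,\qquad|r_i|\leq\delta.$$
If $\delta\leq1$, we use the inequality $|x+r|^2/(1+\delta)\geq|x|^2-2\delta|x|^2-\delta$, valid for $|r|\leq\delta$. If $\delta>1$, we only use $\G\geq0$. In both cases \eqref{Llog0} becomes
\begin{equation}\label{Llog}
\LL(\log\tl+\ell)\geq-CJ-C\F-CQ/M,\qquad J=\min(\delta,1)\,m_1|y'|^2+F_1|y|^2.
\end{equation}

\item \textbf{Estimate of the term $J$.}

At the maximum point, $y=-\de\ell-\kappa\,\de\Gamma+Be^{-Bu}\de u$. Let $B_1=Be^{B\sup|u|}$. By \eqref{dGamma},
$$J\leq C\kappa^2Q+C\Lambda^2(\delta m_1+F_1)+CB_1^2\big(\delta m_1|\de'u|^2+F_1|\de u|^2\big).$$
From $H_{1\bar1}\geq\lambda/2$, \eqref{sum D} and \eqref{sizes}, we have
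$$F_1\leq\frac{4\eta Q}{M^2},\qquad m_1\delta^2\leq\frac{C\eta}{M^2}(Q+\Lambda^2\F).$$
We now use $\Lambda^2\delta\leq1+\Lambda^4\delta^2$ and $B_1^2\delta\leq1+B_1^4\delta^2$, together with
$$\eta\Lambda^6\leq1,\qquad\eta|\de u|^2\leq1,\qquad\F|\de'u|^2\leq n\|\de u\|^2.$$
The result is
\begin{equation}\label{estim J}
J\leq C\kappa^2Q+C\big(\F+\|\de u\|^2\big)+\frac{CB_1^4}{M^2}\big(Q+\|\de u\|^2\big).
\end{equation}

\item \textbf{Choices of $\kappa$, $B$ and $M$.}

Since $x_0$ is a maximum point, \eqref{good}, \eqref{LGamma}, \eqref{Llog} and \eqref{estim J} give
$$0\geq\Big(\frac\kappa2-C\kappa^2-\frac CM-\frac{CB_1^4}{M^2}\Big)Q+\Big(\frac B{2C_0}-C\Big)\F+\Big(B-C-\frac{CB_1^4}{M^2}\Big)\|\de u\|^2.$$
For $\kappa$ small, $B$ large and then $M$ large, the three coefficients are positive. This is a contradiction. Hence $\eta\lambda\leq M$ at $x_0$. As $\Gamma$ and $u$ are uniformly bounded, $\eta\lambda\leq C$ on $X_t$.\qedhere
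\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{main thm}}

\begin{enumerate}[1),wide]
\item \textbf{Gradient estimate.}

We show that $K\leq C$, by the blow-up argument of \cite{DK17}. Suppose that $K_j\to\infty$ along a sequence $t_j\neq0$. Let $x_j$ maximize $w|\de u_{t_j}|^2$, and let $L_j=|\de u_{t_j}|(x_j)$. By \eqref{weight},
$$L_j/\Lambda(x_j)\geq(K_j-1)^{1/2}\to\infty.$$
In the chart centred at $x_j$, put $v_j(z)=u_{t_j}(z/L_j)$. These functions are defined on balls exhausting $\C^n$, on which the rescaled metrics converge locally uniformly to the Euclidean one.

The $v_j$ are uniformly bounded, and $|\de v_j(0)|=1$. Since $w$ varies by a bounded factor on the chart, their gradients are uniformly bounded. By Proposition \ref{prop C2}, so are their complex Hessians. A subsequence therefore converges in $C^1_{\rm loc}$ to a bounded, Lipschitz, nonconstant function $v$.

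Locally uniformly, $L_j^{-2}W=(\Delta v_j)I-((v_j)_{k\bar l})+o(1)$, with the Euclidean Laplacian. This matrix is positive and its determinant is at most $C\Lambda(x_j)L_j^{-2n}\to0$. So its smallest eigenvalue tends to $0$. By the stability of viscosity solutions, $v$ contradicts Theorem \ref{thm Liouville}. Together with Propositions \ref{prop C0} and \ref{prop C2}, this proves (i) for $t\neq0$.

\item \textbf{Existence on the central fibre.}

On compact subsets of $\X\setminus Z$, we now have uniform bounds on $u_t$, $\de u_t$ and $\ddb u_t$. There $C^{-1}I\leq W\leq CI$, and $Y$ is bounded in a H\"older norm. The local Evans--Krylov estimate \cite[Theorem 1.2]{TWWY15} and Schauder's estimates then bound all the derivatives of $u_t$.

Hence every sequence $t_j\to0$ has a subsequence along which $(u_t,c_t)$ converges to a bounded smooth solution $(u_0,c_0)$ on $X_0^\circ$, and this solution satisfies (i). By the last assertion of Proposition \ref{prop C0} and \eqref{small vol}, we have $\sup u_0=0$.

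\item \textbf{Uniqueness and convergence.}

Let $(u,c)$ and $(u',c')$ be two bounded smooth solutions on $X_t^\circ$, with $c\geq c'$ and with tensors $W$ and $W'$. Let $L$ and $\F$ be computed at $u'$. By the arithmetic-geometric mean inequality, $\tr(W'^{-1}W)\geq n$. So, for $s\in(0,1)$,
$$L\big((1-s)u-u'\big)=\tr\big(W'^{-1}((1-s)W+s\chi)\big)-n\geq s\,(C_0^{-1}\F-n).$$
We apply Lemma \ref{lem level} to $z=((1-s)u-u')/s$. By \eqref{small vol}, there is a compact set $K'\subset X_t^\circ$, independent of $s$, such that
$$\sup_{X_t^\circ}\big((1-s)u-u'\big)\leq s+\max_{K'}\big((1-s)u-u'\big).$$
Letting $s\to0$, we see that $u-u'$ attains its supremum. Since $L(u-u')\geq0$ and $X_t^\circ$ is connected, $u-u'$ is constant, and then $c=c'$. This proves uniqueness, and (ii) follows from Step 2.

\item \textbf{Extension across the singularities.}

Let $t\neq0$. By \ref{a} and Stokes' theorem, $|\int\Delta v\,\alpha^n|\leq C\int|\de v|\,\alpha^n$ for every smooth $v$ on $X_t$. By \ref{e}, $\int\alpha^n\leq C$. We apply the first inequality to $v=e^u$, using \eqref{subharm}, and then to $v=u$. We also apply it to $v_0=-\log(-\psi)$, which satisfies $\Delta v_0\geq|\de v_0|^2-C$. This gives
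$$\int_{X_t^\circ}\big(|\de u|^2+\tr W+|\de v_0|^2\big)\alpha^n\leq C.$$
By Fatou's lemma, the same holds for $t=0$. Since $\omega\leq2\alpha$, the form $\Omega_0^{n-1}$ has finite mass.

Let $\zeta_j=\zeta(v_0+j)$, where $\zeta$ is smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. These functions have compact support in $X_0^\circ$, tend to $1$, and satisfy $\int|\de\zeta_j|^2\alpha^n\to0$. Let $\beta$ be a smooth $(1,1)$-form on $X_0$, so that $|\beta|+|d\beta|\leq C$. We test the identity $\Omega_0^{n-1}-\Phi=\de\gamma+\ov{\de\gamma}$ against $\zeta_j\beta$ and integrate by parts. As $\int|\gamma|^2\alpha^n<\infty$, the terms containing $d\zeta_j$ tend to $0$. This proves (iii).\qed
\end{enumerate}

\section{Application to smoothings of log terminal varieties}\label{sect appli}

We first construct metrics satisfying \ref{a} and \ref{b}. The use of small powers of sections, and of a quasi-plurisubharmonic weight to compensate the curvature, goes back to \cite{Pau08,GuP16}.

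Let $l_a\leq0$ be the logarithm of the squared norm of the canonical section of $\mathcal O(E_a)$. Put $\psi_0=\psi$ and $\psi_a=\psi+l_a$ for $1\leq a\leq k$. After multiplying $\psi$ and $C_1$ by a large integer and subtracting a constant from $\psi$, we may assume that $2\psi\leq\psi_a\leq\psi$ and that each $\theta_a=C_1\omega+\ddb\psi_a$ is a Hermitian metric on $\widetilde\X$. Define
$$\vartheta=\theta+\sum_{a=1}^k i\de l_a\wedge\db l_a,\qquad\varphi=\varepsilon\sum_{a=0}^ke^{\beta\psi_a},\qquad\alpha=\omega+\ddb\varphi.$$

\begin{proposition}\label{prop alpha}
Let $\beta\in(0,1]$, and let $\varepsilon\geq0$ be small. Then $\alpha$ satisfies \ref{a} and \ref{b}, and $\|\alpha^n/\omega^n\|_{L^q}\leq C$ for some $q>1$. If $\varepsilon>0$, then $\alpha\geq C^{-1}\varrho^{2\beta}\vartheta$.
\end{proposition}

\begin{proof}
\begin{enumerate}[1),wide]
\item \textbf{Size and torsion.}
We have
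\begin{equation}\label{alpha}
\alpha=(1-\beta C_1\varphi)\,\omega+\varepsilon\beta\sum_ae^{\beta\psi_a}\big(\theta_a+\beta\,i\de\psi_a\wedge\db\psi_a\big).
\end{equation}
Thus $\omega/2\leq\alpha\leq\omega+C\varrho^\beta\vartheta$ for small $\varepsilon$. The lower bound in terms of $\vartheta$ follows from $l_a=\psi_a-\psi_0$. Since $d\alpha=d\omega$, property \ref{a} holds. We also read from \eqref{alpha} that
\begin{equation}\label{dphi}
|\de\varphi|^2\leq C\varepsilon,
\end{equation}
with $C$ independent of $\varepsilon$.

\item \textbf{Curvature.}
Let $v$ be a nonvanishing local holomorphic vector field on $X_t^\circ$. We claim that each nonzero summand $\sigma$ of \eqref{alpha} satisfies
$$\ddb\log\sigma(v,\bar v)\geq-C(\theta+\alpha).$$
For the first summand, $\omega$ is the restriction of a smooth ambient metric, and $\ddb\log(1-\beta C_1\varphi)\geq-C\alpha$ by \eqref{dphi} and $\ddb\varphi=\alpha-\omega$.

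For the others, write locally $\psi_a=\log|s|^2+\phi$, with $s$ holomorphic and $\phi$ smooth on $\widetilde\X$. Then $\theta_a(v,\bar v)+\beta|\de\psi_a(v)|^2$ is the squared norm of the holomorphic section $(v,ds(v)/s)$ of $T\widetilde\X\oplus\mathcal O$ for the smooth metric
$$(v,\zeta)\mapsto\theta_a(v,\bar v)+\beta|\zeta+\de\phi(v)|^2.$$
Since $\ddb\psi_a\geq-C\theta$, the claim follows.

This lower bound is preserved when the summands are added, so it holds for $\log|v|^2_\alpha$. In other words, $R(\cdot,\cdot,e,\bar e)\leq C(\theta+\alpha)$ for every unit vector $e$. Taking the trace over a unitary basis containing $e$, we get
$$R(\cdot,\cdot,e,\bar e)\geq\Ric(\alpha)-C(\theta+\alpha).$$
Let $e^{\Psi_1}=\alpha^n\wedge i\,d\pi\wedge d\bar\pi/\theta^{n+1}$. This function and its inverse are tame. By adjunction, $\Ric(\alpha)\geq-\ddb\Psi_1-C\theta$ on the fibres. In view of \eqref{def theta}, property \ref{b} holds with $\Psi=\Psi_1+C\psi$.

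\item \textbf{Integrability.}
Near a point of the central fibre of $\widetilde\X$, choose coordinates in which $\pi=z_0^{n_0}\prod_az_a^{n_a}$. Here the $z_a$ define the divisors $E_a$ through the point, $n_a\geq1$, and $n_0\in\{0,1\}$. The form $\vartheta$ is comparable to $\sum_a|dz_a/z_a|^2$ plus the Euclidean metric in the other variables. Hence $|d\pi/\pi|^2_\vartheta\approx|z_0|^{-2n_0}$, and
\begin{equation}\label{vol log}
\vartheta^n\wedge i\,d\pi\wedge d\bar\pi\approx\prod_a|z_a|^{2n_a-2}\,\theta^{n+1}.
\end{equation}
We parametrize $X_t$, with bounded multiplicity, by all the coordinates but one. We omit $z_0$ if $n_0=1$, and one of the $z_a$ otherwise. By \eqref{vol log}, the density of $\vartheta^n$ is then comparable to the product of the remaining $|z_a|^{-2}$. As $\varrho\leq C\prod_a|z_a|^2$, we get $\int_{X_t^\circ}\varrho^{\beta/2}\vartheta^n\leq C$.

Now $\alpha^n\leq\omega^n+C\varrho^\beta\vartheta^n$ and $\vartheta^n\leq C\varrho^{-N}\omega^n$. So, for $q$ close to $1$,
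$$(\alpha^n/\omega^n)^q\,\omega^n\leq C\omega^n+C\varrho^{\beta/2}\vartheta^n,$$
and the right-hand side has bounded integral.\qedhere
\end{enumerate}
\end{proof}

Corollary \ref{cor ambient} follows by taking $\varepsilon=0$ and $q=p/(n-1)$.

\begin{proof}[Proof of Corollary \ref{cor klt}]
Let $k_a$ be the discrepancy of $E_a$ over $\X$. Since $X_0$ is log terminal, the pair $(\X,X_0)$ is purely log terminal near $X_0$, by inversion of adjunction (\cite[Theorem 5.50]{KM98}; see also \cite[Section 4]{DGG23}). This means that $k_a-n_a>-1$. We have $\nu_t\wedge i\,d\pi\wedge d\bar\pi\approx\prod_a|z_a|^{2k_a}\theta^{n+1}$. By \eqref{vol log}, it follows that $\nu_t\leq C\varrho^\delta\vartheta^n$ for some $\delta\in(0,1)$.

Take $\beta=\delta/(2n)$ and $\varepsilon>0$. By Proposition \ref{prop alpha}, the function $f=\nu_t/\alpha^n$ is bounded. So \ref{a}, \ref{b}, \ref{d} and \ref{e} hold.

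It remains to choose $\Phi$. By \cite[Theorems A and B]{Pan22}, we have $\rho_-\leq\rho_t\leq C$ for a constant $\rho_->0$, the bounded Gauduchon factor of $X_0^\circ$ is unique up to scaling, and $\rho_0\omega^{n-1}$ is a $\de\db$-closed current on $X_0$. Schauder's estimates in the charts of Section \ref{sect prelim}, this uniqueness and \eqref{small vol} show that $\rho_t$ is tame. Set
$$\Phi=\rho_t\omega^{n-1}+\de\gamma'+\ov{\de\gamma'},\qquad\gamma'=\frac{i\rho_-}{2}\,\db\varphi\wedge\sum_{j=0}^{n-2}\omega^j\wedge\alpha^{n-2-j}.$$
Using $\ddb\varphi=\alpha-\omega$, $d\alpha=d\omega$ and \eqref{dphi}, we find
$$\Phi=(\rho_t-\rho_-)\,\omega^{n-1}+\rho_-\alpha^{n-1}+O(\sqrt\varepsilon).$$
Here the error is measured with $\alpha$, and its constant does not depend on $\varepsilon$. So \ref{c} holds for small $\varepsilon$, and Theorem \ref{main thm} applies.

As $|\gamma'|\leq C$, the cut-off argument at the end of Section \ref{sect proof} shows that the formula defining $\Phi$ also holds for currents on $X_0$. This gives the equality of the Aeppli classes. Finally, the Chern--Ricci form of $\Omega_t$ is minus the curvature form of $h$.
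\end{proof}

\begin{example}[Conifolds]
Suppose that $X_0$ has only ordinary double points. Near each of them, $X_t$ is a quadric $\{\sum z_j^2=a(t)\}\subset\C^{n+1}$ and $\nu_t/\omega^n\approx|z|^{-2}$. Since $\Vol(X_t\cap\{|z|<r\})\leq Cr^{2n}$, condition \eqref{cond p} holds for $n-1<p<n$. Corollary \ref{cor ambient} thus applies directly, with $\alpha=\omega$ and $\Phi=\rho_t\omega^{n-1}$. When $K_\X$ is trivial, the Chern--Ricci flat Gauduchon metrics defined by \eqref{main equ} on the smooth fibres converge to the one defined by the unique bounded solution on the conifold. No fibre needs to be K\"ahler.
\end{example}

\section{A lower bound for $p$}\label{sect lower}

We finally show that $n-1$ cannot be replaced by a smaller number in \eqref{cond p}. Let $n\geq3$, and let $P(z)$ be a nonsingular homogeneous polynomial of degree $n$ on $\C^{n+1}$. Let $X_t\subset\mathbb P^{n+1}$ be the closure of $\{P=t\}$. The only singular point of $X_0$ is the vertex $z=0$, which is a canonical singularity.

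\begin{proposition}
Let $\alpha=\omega$, let $\Phi$ satisfy \ref{c}, and let $f\approx|z|^{-a}$ near the vertex, with $a>2n/(n-1)$. Then \eqref{main equ} has no bounded smooth solution on $X_0^\circ$.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution. Let $\zeta\geq0$ be a fixed cut-off function supported in $\{1<|z|<2\}$. We integrate $\tr W\geq ne^{g/n}$ against $\zeta(z/r)$, and move all the derivatives off $u$ by integrating by parts. Since $X_0$ is a cone near the vertex, this gives, for small $r$,
$$C^{-1}r^{2n-a(n-1)/n}\leq\int_{X_0^\circ}\zeta(z/r)\,\tr W\,\omega^n\leq Cr^{2n-2}.$$
This is impossible as $r\to0$, because $a(n-1)/n>2$.
\end{proof}

If $f$ is smooth and positive away from the vertex and equals $|z|^{-a}$ near it, then \ref{d} holds, and $f$ is bounded in $L^p$, uniformly in $t$, for all $p<2n/a$. So every exponent $p<n-1$ is excluded. We do not decide the case $p=n-1$.

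For the adapted volume form of this family we have $a=2(n-1)$, which is larger than $2n/(n-1)$. Hence the metric $\alpha$ of Section \ref{sect appli} cannot be replaced by $\omega$ in the proof of Corollary \ref{cor klt}.

\end{document}
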